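# Why air bubbles glow steadily and nitrogen bubbles can flicker

Claude

*Autonomous unpublished manuscript*

**Abstract.** A sonoluminescing air bubble burns its molecular gases, so its stability is governed by the partial pressure of argon. This rule, and the phase diagrams built on it, treat the dissolved gas as quasi-steady. We remove that approximation from the cycle-averaged theory. For any number of gases and arbitrarily varying reaction rates, we prove that a bubble in the stable window ends up between two pure argon equilibria, whose separation is explicit. Where chemistry matters, however, the accepted stability criterion is wrong. At any fold of the phase diagram where burning increases with bubble size, *both* branches are unstable, and stability is lost earlier through a slow oscillation. For pure nitrogen we derive its threshold and period.

## 1 Introduction

Gaitan et al. (1992) showed that a single bubble trapped in a sound field can flash once per cycle. Whether this sonoluminescence (SL) is stable depends on the dissolved gas: air can be about a hundred times more concentrated than argon. Brenner, Hilgenfeldt, and Lohse (1996) and Lohse et al. (1997) explained this by the dissociation of nitrogen and oxygen. A mixture with argon fraction $q$, dissolved at pressure $p_\infty$, should behave like pure argon at

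$$p^{\rm Ar}_\infty=q\,p_\infty . \tag{1}$$

The first of these papers also left open what sets the period of the slow intensity oscillations that Hiller et al. (1994) saw in pure nitrogen.

The argon rule (1) is supported by experiment (Matula and Crum 1998) and simulation (Storey and Szeri 2002). Lohse and Hilgenfeldt (1997) calculated phase diagrams with finite reaction rates. These have an unstable branch A, a stable chemical branch B on which burning balances rectified diffusion, and a stable argon branch C. Toegel and Lohse (2003) added water vapor and detailed chemistry. Stable nitrogen bubbles were later observed and modeled (Levinsen and Dam 2007; Holzfuss and Levinsen 2008).

To our knowledge, all these phase diagrams assume that the dissolved gas adjusts instantly to the size of the bubble. Near a stability boundary, where the growth rate $\lambda$ is small, this looks harmless. But a burning bubble is surrounded by depleted liquid, whose lag enters as $\sqrt\lambda$ and therefore dominates $\lambda$.

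Diffusive memory has been studied for nonreacting bubbles (Peñas-López et al. 2016). It is known to move the stability boundary of flame balls (Joulin 1985; Buckmaster, Joulin, and Ronney 1991) and to make a scalar equation oscillate (Pelz and Scheel 2026). Here we work out its consequences for SL:

- **(I)** a nonlinear form of (1) with an explicit error;
- **(II)** linear stability of the argon branch;
- **(III)** failure of the accepted stability criterion near folds;
- **(IV)** the corrected threshold and the oscillation period for nitrogen.

## 2 Phase Diagrams with Diffusive Memory

Gas $i$ has partial pressure $p_i$ far from the bubble, diffusivity $D_i$, and Ostwald solubility $L_i$. The bubble holds $N_i$ of its molecules. We put $N=\sum N_i$ and $\xi_i=N_i/N$, and use units in which $k_BT=1$ in the liquid.

The radius $R>0$ during a cycle is assumed to depend smoothly on $N$ alone. It may be a periodic solution of the Rayleigh–Plesset equation, but we never use that equation. With $\langle\cdot\rangle$ the cycle average, $p_{\rm g}$ the gas pressure, and $h=(r^3-R^3)/3$ the Lagrangian coordinate, define

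$$A(h;N)=\big\langle(3h+R^3)^{4/3}\big\rangle,\qquad \frac1\ell=\int_0^\infty\frac{dh}{A},\qquad \Pi=\frac{\langle p_{\rm g}R^4\rangle}{\langle R^4\rangle},\qquad V=\frac N\Pi . \tag{2}$$

For an isothermal ideal gas, $V=\frac{4\pi}{3}\langle R^4\rangle/\langle R\rangle$. We assume that this effective volume does not decrease with $N$. We need the slopes

$$\mu=\frac{d\ln\Pi}{d\ln N},\qquad v=1-\mu\ge0,\qquad \gamma=\frac{d\ln\ell}{d\ln N},\qquad \eta(h)=\frac{\partial\ln A}{\partial\ln N}.$$

At large Péclet number, slow diffusion is governed by the averaged coefficient $A$ and the $R^4$-weighted wall pressure (Fyrillas and Szeri 1994). For the dissolved concentrations $L_iu_i$ this gives

$$\partial_tu_i=D_i\,\partial_h(A\,\partial_hu_i),\qquad u_i(0,t)=N_i/V,\qquad u_i(\infty,t)=p_i, \tag{3}$$

$$\dot N_i=J_i-k_iN_i,\qquad J_i=4\pi D_iL_i\,A\,\partial_hu_i\big|_{h=0}. \tag{4}$$

Here $k_i$ is the mean rate of conversion into products that leave the bubble. It vanishes for noble gases, whose partial pressures add up to $p_{\rm n}$. The mole fraction of reactive gas in the bubble is $\epsilon$. All our results are statements about (3) and (4).

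A steady profile carries the flux

$$J_i=d_i(p_iV-N_i),\qquad d_i=4\pi D_iL_i\ell/V. \tag{5}$$

The quasi-steady theory uses (5) at all times; see equations (13) and (14) of Lohse and Hilgenfeldt (1997). It therefore has the same equilibria as ours,

$$\Pi(N)=p_{\rm n}+\sum_{j\ {\rm reactive}}\frac{p_j\,d_j}{d_j+k_j}. \tag{6}$$

Let us turn to their stability. Perturbations proportional to $e^{\lambda t}$ carry a hat and vanish at $h=\infty$. An equilibrium is *stable* if there is none with ${\rm Re}\,\lambda\ge0$, and *unstable* if there is one with ${\rm Re}\,\lambda>0$.

Consider one gas and drop its index. Put $s=\lambda/D$ and $z=\ell\sqrt s$. Let $\psi$ be the decaying solution of $(A\psi_h)_h=s\psi$ with $\psi(0)=1$, and define

$$M=-\frac{A(0)\psi_h(0)}{\ell},\qquad \Gamma=-\int_0^\infty\eta\,\psi_h\,dh=\eta(0)+\int_0^\infty\eta_h\psi\,dh. \tag{7}$$

In equilibrium $Au_h$ is a constant $g$. Its perturbation $F=A\hat u_h+g\eta\hat N/N$ obeys $F_h=s\hat u$, so that

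$$(F\psi-A\psi_h\hat u)_h=g\,\eta\,\psi_h\,\hat N/N.$$

Integration gives $F(0)=-\ell M\hat u(0)+g\Gamma\hat N/N$. With $J_i=k_iN_i$, equation (4) becomes

$$\lambda\hat N_i=-d_iM_i\,(\hat N_i-v\xi_i\hat N)+k_i\xi_i\Gamma_i\hat N-\widehat{k_iN_i}. \tag{8}$$

The quasi-steady theory replaces $M$ by $1$ and $\Gamma$ by $\gamma$. The exact functions are analytic for ${\rm Re}\,s>0$ and continuous for ${\rm Re}\,s\ge0$, where they have three properties:

- **(a)** $M\ne0$, and $1$, $s$, $M$ lie in one closed quadrant. Also $|\Gamma|\le\eta_*:=|\eta(0)|+\int|\eta_h|\,dh$.
- **(b)** $M=1+z+O(z^2)$ and $\Gamma=\gamma(1+z)+O(z^2)$ as $z\to0$.
- **(c)** $M=O(z)$ as $z\to\infty$.

To show this, introduce $x=(\int_h^\infty dh'/A)^{-1}\ge\ell$. Then $(x\psi)_{xx}=s\,a\,x\psi$ with $a=A/x^4$. Expanding $A$ about $3h+\langle R^3\rangle$ gives $a=1+O(x^{-6})$ and $\eta_x=O(x^{-4})$. The decaying solution is

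$$\psi=\frac{\ell}{x}\,e^{-\sqrt s(x-\ell)}\frac{f(x)}{f(\ell)},\qquad f(x)=1+s\int_x^\infty\frac{1-e^{-2\sqrt s(x'-x)}}{2\sqrt s}\,(a-1)f\,dx'. \tag{9}$$

The kernel has modulus at most $x'-x$. Iteration therefore converges, gives the stated regularity, and shows that $f-1$ and $f_x$ are uniformly $O(s)$ for small $s$.

Multiplying the equation for $\psi$ by $\bar\psi$ and integrating gives

$$\ell M=\int_0^\infty\big(A|\psi_h|^2+s|\psi|^2\big)\,dh. \tag{10}$$

The same identity, before normalization, shows that $f(\ell)\neq0$. Equation (10) proves the first part of (a). Since $(A(|\psi|^2)_h)_h\ge0$, we have $|\psi|\le1$, which proves the second.

For (b), note that $M=-\ell\psi_x(\ell)$ and insert (9). Equation (9) also gives

$$\psi=\ell/x-z(1-\ell/x)+O(|s|x).$$

Insert this in (7) and use $\Gamma|_{s=0}=\ell\int\eta\,dh/A=\gamma$.

For (c), put $\|w\|^2=\int(A|w_h|^2+|s||w|^2)\,dh$. Let $w$ fall linearly from 1 to 0 over a width proportional to $|s|^{-1/2}$. Then $\ell M=\int(A\psi_hw_h+s\psi w)\,dh$, so $\ell|M|\le\|\psi\|\|w\|$. By (10), $\|\psi\|^2\le\sqrt2\,\ell|M|$. Hence $\ell|M|\le\sqrt2\|w\|^2=O(|s|^{1/2})$.

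## 3 A Proof of the Argon Rule

Collapse temperatures and rate laws are poorly known, so we first assume only lower bounds on the rates. Suppose that $k_j(t)\ge\kappa_j>0$ for each reactive gas while $N$ lies in an interval $[N_a,N_b]$. Otherwise the rates may be any continuous functions of time.

Write $V_a=V(N_a)$ and $V_b=V(N_b)$. With extrema taken over the interval, put

$$\bar p_j=p_j\,\frac{4\pi D_jL_j}{\kappa_jV_a}\,\frac{\max\langle R^4\rangle}{\min\langle R^3\rangle},\qquad \delta=\sum_j\bar p_j. \tag{11}$$

We consider classical solutions with bounded $u_i$, for which $u_i-p_i$ is initially integrable for the noble gases.

**(I)** *If $N(t)$ stays in $[N_a,N_b]$, then*

$$\Pi\big(\liminf_{t\to\infty} N\big)\ge p_{\rm n},\qquad \Pi\big(\limsup_{t\to\infty} N\big)\le p_{\rm n}+\delta. \tag{12}$$

*Suppose that $\Pi$ increases on the interval, with $\Pi(N_a)<p_{\rm n}$ and $\Pi(N_b)>p_{\rm n}+\delta$. Then (12) places the bubble between the pure argon equilibria for the pressures $p_{\rm n}$ and $p_{\rm n}+\delta$. Moreover, solutions starting in the set (14) below never leave the interval.*

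The idea is to compare each reactive gas with a fictitious noble gas at the small pressure $\bar p_j$.

*Noble gases.* Count the molecules in the bubble together with the dissolved excess out to $h$:

$$S_i(h,t)=N_i+4\pi L_i\int_0^h(u_i-p_i)\,dh'.$$

By (3) and (4),

$$\partial_tS_i=D_iA\,\partial_h^2S_i,\qquad S_i-\frac{V}{4\pi L_i}\,\partial_hS_i=p_iV\quad\text{at }h=0. \tag{13}$$

Constants solve this equation however $A$ varies in time. The maximum principle applies on the half line, because $S_i$ grows at most linearly and $e^{Kt}(1+h^2)$ is a barrier for large $K$. Hence the bounds $p_iV_a\le S_i\le p_iV_b$ persist if they hold initially.

Other initial data are forgotten. Let $A_0=\min\langle R^4\rangle\le A$, $b=V_b/4\pi L_i$, $t_0>0$, and

$$Z={\rm erf}\Big((h+b)\big/\sqrt{4D_iA_0(t+t_0)}\Big).$$

This function is increasing and concave for $h\ge-b$, and vanishes at $h=-b$. Thus $Z_t=D_iA_0Z_{hh}\ge D_iAZ_{hh}$, and $Z\ge bZ_h$ at $h=0$. For large enough $K'$ it follows that

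$$p_iV_a-K'Z\le S_i\le p_iV_b+K'Z.$$

Now $S_i(0,t)=N_i$ and $Z(0,t)\to0$. Restarting the argument at later times, with the bounds on $V$ valid from then on, gives

$$p_i\liminf V\le\liminf N_i\le\limsup N_i\le p_i\limsup V.$$

*Reactive gases.* Let $R_*^3=\min\langle R^3\rangle$ and $\phi=1-R_*(3h+R_*^3)^{-1/3}$. With $r^3=3h+R^3$, Chebyshev's inequality gives

$$\partial_h\ln A=\frac{4\langle r\rangle}{\langle r^4\rangle}\le\frac4{\langle r^3\rangle}\le\frac{4}{3h+R_*^3}=-\partial_h\ln\phi_h .$$

So $(A\phi_h)_h\le0$. At the wall, $A\phi_h=\langle R^4\rangle/R_*^3$. By (11), the profile $p_j\phi$ thus carries a flux of at most $\kappa_j\bar p_jV_a$.

Let $(\bar N,\bar u)$ solve the linear problem (3), (4) with the constants $D_j,L_j$, the actual $A(h,t)$ and $V(t)$, no reaction, and far-field pressure $\bar p_j$. Initially take $\bar u\ge\max(\bar p_j,\,u_j-p_j\phi)$, with $\bar u=\bar p_j$ for large $h$. The noble gas bounds give $\bar N\ge\bar p_jV_a$ at all times, and $\limsup\bar N\le\bar p_j\limsup V$.

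In particular, $k_j\bar N$ is at least the flux of $p_j\phi$. The differences $W=\bar u+p_j\phi-u_j$ and $Y=\bar N-N_j$ therefore obey

$$W_t\ge D_j(AW_h)_h,\qquad W(0,t)=Y/V,\qquad \dot Y\ge4\pi D_jL_jAW_h\big|_{0}-k_jY.$$

They start nonnegative and stay so by the maximum principle. Hence $N_j\le\bar N$.

*Summation.* Adding all gases, and using that $V$ is monotone, we obtain

$$\liminf N\ge p_{\rm n}V(\liminf N),\qquad \limsup N\le(p_{\rm n}+\delta)V(\limsup N).$$

This is (12). Finally, suppose that initially $N\in[N_a,N_b]$ and

$$p_iV_a\le S_i\le p_iV_b\ \ \text{(noble)},\qquad u_j\le p_j\phi+\bar p_j\ \ \text{(reactive)}. \tag{14}$$

Then we may start with $\bar u=\bar p_j$. As long as $N$ is in the interval,

$$N_a<p_{\rm n}V_a\le N\le(p_{\rm n}+\delta)V_b<N_b,$$

so it cannot leave. This proves (I). Comparison with (6) shows that the order $p_jd_j/\kappa_j$ of the error cannot be improved.

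Result (I) still allows small oscillations between the two bounds. To exclude their linear growth, let the rates be smooth functions of all $N_l$. Put $\beta=\max_{j,l}|N\,\partial\ln k_j/\partial N_l|$.

**(II)** *For any number of gases, an equilibrium is stable if*

$$\mu>\epsilon\,(\eta_*+\beta). \tag{15}$$

*A mixture of noble gases is stable for $\mu>0$ and unstable for $\mu<0$.*

Indeed, let ${\rm Re}\,\lambda\ge0$ and $\sigma=\sum|\hat N_l|$. By (a), $|\lambda+d_iM_i+k_i|$ is at least as large as each of $|d_iM_i|$ and $k_i$. Equation (8) then gives $|\hat N_i|\le\xi_iv\sigma$ for noble gases and $|\hat N_j|\le\xi_j(v+\eta_*+\beta)\sigma$ for reactive ones. Summing,

$$\sigma\le\big[1-\mu+\epsilon(\eta_*+\beta)\big]\sigma,$$

so (15) forces the perturbation to vanish.

For noble gases alone, (8) reads $1=v\sum\xi_id_iM_i/(\lambda+d_iM_i)$. Along the positive real axis the right side goes from $v$ to $0$, by (c). There is thus a growing mode if $v>1$.

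## 4 An Oscillatory Instability of Burning Bubbles

Now let one gas, with index r, react with an arbitrary smooth rate law. The others are noble. Unindexed $D,L,d,k,M,\Gamma,z$ refer to the reactive gas. Let $Q=kN_{\rm r}$ be the burning rate and $Q_l=\partial Q/\partial N_l$.

On the curve $N_i=p_iV(N)$, where the noble gases are equilibrated, both $Q$ and the steady influx are functions of $N$. The influx is

$$J(N)=4\pi DL\,\ell\,(p_\infty-\Pi),\qquad p_\infty=p_{\rm n}+p_{\rm r}.$$

Equilibria have $Q=J$, that is, $k\epsilon=d(p_\infty/\Pi-1)$. With primes denoting $d/dN$ along the curve,

$$J'=k\epsilon\gamma-d\mu=d\,\big[(p_\infty/\Pi-1)\gamma-\mu\big]. \tag{16}$$

The accepted criterion calls an equilibrium stable when slightly larger bubbles shrink, $Q'>J'$. Such a branch ends at a fold, $Q'=J'$, where it joins an unstable one.

To test this criterion, put $\hat N=1$ in (8). (If $\hat N=0$, all $\hat N_i$ vanish.) With $e_i=v\xi_i/(\lambda+d_iM_i)$, the noble gases have

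$$\hat N_i=d_iM_ie_i=v\xi_i-\lambda e_i.$$

Consequently $\hat N_{\rm r}=1-\sum d_iM_ie_i=\mu+v\epsilon+\lambda\sum e_i$. The equation of the reactive gas then becomes the exact dispersion relation

$$\Delta(\lambda):=\lambda I(\lambda)+Q'-(k\epsilon\Gamma-d\mu M)=0, \tag{17}$$

where

$$I(\lambda)=1+v\sum_{i\ {\rm noble}}\xi_i\,\frac{Q_{\rm r}-Q_i+dM-d_iM_i}{\lambda+d_iM_i}.$$

By (a) and (c), $\Delta/\lambda\to1$ as $\lambda\to\infty$ in the right half plane. By (b) and (16),

$$\Delta(\lambda)=Q'-J'-J'\ell\sqrt{\lambda/D}+O(\lambda)\qquad(\lambda\to0). \tag{18}$$

**(III)** *If $J'>0$ at a fold, all nearby equilibria on both branches are unstable. Suppose a branch with $Q'>J'$ leads from a stable equilibrium to this fold. Then stability is lost strictly before the fold, at a pair of roots $\lambda=\pm{\rm i}\omega$ with $\omega\ne0$.*

At the fold, (18) makes $\Delta$ negative for some small real $\lambda>0$. This remains true at neighboring equilibria. Since $\Delta$ is positive for large real $\lambda$, it has a positive root.

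Along a compact piece of the branch, the roots in ${\rm Re}\,\lambda\ge0$ stay bounded. Stability is therefore an open condition, and so is instability, by Hurwitz's theorem. The first equilibrium that is not stable thus precedes the fold and has a root on the imaginary axis. This root is not zero, because $\Delta(0)=Q'-J'>0$. This proves (III).

The hypothesis is mild. Since $\mu\le1$, equation (16) gives $J'>0$ whenever $\gamma>\Pi/(p_\infty-\Pi)$, and strongly forced burning bubbles have $\Pi\ll p_\infty$.

Oxygen and further reactive gases can be included if the rates depend on $N$ only. Solve (8) for each $\hat N_i$ at $\hat N=1$. The dispersion relation is then $\chi:=1-\sum\hat N_i=0$, with $\chi\to1$ at infinity and $\chi(0)=0$ at folds. By (b), memory multiplies each flux perturbation by $1+z_j$ to first order. Hence

$$\chi=\chi(0)-\sum_j\frac{z_jJ_j'}{d_j+k_j}+O(\lambda),\qquad J_j(N)=\frac{p_jVd_jk_j}{d_j+k_j}.$$

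If all $J_j'>0$, the same argument applies to branches with $\chi(0)>0$.

How far does the stability boundary move? Consider pure nitrogen, for which $I=1$, and assume $J'>0$. Equation (17) becomes

$$z^2=\Lambda\,[G(z)-\varrho],\qquad \varrho=\frac{Q'}{J'},\quad \Lambda=\frac{J'\ell^2}{D},\quad G=\frac{k\Gamma-d\mu M}{J'}. \tag{19}$$

At a given equilibrium, $k$ is fixed by $Q=J$. The rate law therefore enters only through $\varrho$, and the accepted criterion is $\varrho>1$.

By (a)–(c), there is a constant $C$ with $|G-1-z|\le C|z|^2$ for all ${\rm Re}\,\lambda\ge0$. It is independent of the solubility $L$, whereas $\Lambda\propto L$.

**(IV)** *For any waveform with $c=C\Lambda\le1/3$, the bubble is*

$$\text{unstable if }\ \varrho<1+\frac{\Lambda}{2(1+c)^2},\qquad \text{stable if }\ \varrho>1+\frac{\Lambda}{2(1-c)^2}. \tag{20}$$

*The period $\tau$ at any change of stability satisfies*

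$$(1-c)^2\le\frac{\tau}{\tau_0}\le(1+c)^2,\qquad \tau_0=\frac{4\pi\ell^2}{D\Lambda^2}. \tag{21}$$

To see this, note that a root $\lambda={\rm i}\omega$ with $\omega>0$ has $z=(1+{\rm i})y$ and $\tau=\pi\ell^2/(Dy^2)$. Equation (19) splits into

$$2y^2=\Lambda\,{\rm Im}\,G,\qquad \varrho={\rm Re}\,G. \tag{22}$$

The first equation gives $|2y^2/\Lambda-y|\le2Cy^2$, or

$$\frac{\Lambda}{2(1+c)}\le y\le\frac{\Lambda}{2(1-c)}.$$

This is (21). The second gives $|\varrho-1-y|\le2Cy^2$. For $c\le1/3$, both functions $y\pm2Cy^2$ increase over this range of $y$. So nonzero imaginary roots occur only between the two values in (20).

For $\varrho\le1$ there is a positive root, by (18). For large $\varrho$ there is no root at all, because $|z^2+\Lambda\varrho|\ge\max(|z|^2,\Lambda\varrho)$ while $G=O(1+|z|)$. The continuity argument of (III) now gives (20).

One further approximation yields the threshold for every $\Lambda$. By the inequalities of Jensen and Minkowski,

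$$(3h+\langle R^3\rangle)^{4/3}\le A\le(3h+\langle R^4\rangle^{3/4})^{4/3}.$$

It is thus natural to replace $A$ by $(3h+\ell^3)^{4/3}$. Then $f=1$ in (9), $M=1+z$, and $\eta=4\gamma\ell^3/x^3$. Assume $\gamma\ge0$ and put $\theta=k\gamma/J'$. Inserting $(\ell/x)^5=\frac1{24}\int_0^\infty w^4e^{-wx/\ell}dw$ in (7) gives

$$G=1+(1-\theta)z+\frac\theta2\int_0^\infty\frac{z\,w^3e^{-w}}{w+z}\,dw.$$

With $K_n(y)=\int_0^\infty w^ne^{-w}\,[(w+y)^2+y^2]^{-1}dw$, equations (22) read

$$\frac{2y}{\Lambda}=1-\theta+\frac\theta2K_4(y),\qquad \varrho_{\rm c}=1+\frac{2y^2}{\Lambda}+\theta y^2K_3(y). \tag{23}$$

The right side of the first equation equals 1 at $y=0$ and never increases. There is therefore exactly one solution, and it has $\tau\ge\tau_0$. By the argument above, this bubble is stable *if and only if* $\varrho>\varrho_{\rm c}$. For $\theta=1$ and $\Lambda\to\infty$ we have $y\to\infty$ and $G\to4$, so the accepted threshold is then too small by a factor of four.

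## 5 Comparison with Experiments

For stable SL in air, memory changes almost nothing. Lohse and Hilgenfeldt (1997) find $\epsilon\approx6\cdot10^{-5}$ on branch C at a forcing pressure of 1.4 atm. By (II), the instability can reach only those parts of this branch where $\mu\le\epsilon(\eta_*+\beta)$. This is why the quasi-steady rule (1) succeeds, although the bubble sits in a cloud of depleted nitrogen.

For pure nitrogen the difference is qualitative. The quasi-steady theory is then a single first-order equation and cannot oscillate. With memory, the onset frequency follows from the first of equations (22), which does not contain $\varrho$. *At a given equilibrium size, the onset period is set by diffusion and hydrodynamics, not by the rate law.* It would therefore add no information on the collapse temperature, a possibility raised by Brenner, Hilgenfeldt, and Lohse (1996).

To estimate the period, write

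$$\Lambda=\frac{4\pi L\ell^3}{V}\,\big[(p_\infty/\Pi-1)\gamma-\mu\big].$$

Nitrogen in water has $L\approx0.017$ and $D\approx2\cdot10^{-9}\,{\rm m^2/s}$. The point on branch B discussed by Lohse and Hilgenfeldt has $p_\infty/\Pi\approx10$. Take $4\pi\ell^3/3V=0.5$, $\gamma=1.5$, $\mu=1-3\gamma$, and $\ell=10\,\mu$m. Then $\Lambda\approx0.43$, the threshold rises by about 20%, and $\tau_0\approx3$ s.

These last four inputs are illustrative, not computed, and $\tau_0$ is sensitive to them. The mechanism is thus a candidate for the oscillations of Hiller et al. (1994), not a demonstrated explanation.

Slow oscillations of *air* bubbles were attributed by Holzfuss (2008) to a cycle of air intake and burning that leaves an argon bubble behind. In (17), such composition effects enter through $I$. Our instability needs no second gas, which suggests a test. A stable nitrogen bubble, followed by degassing towards a fold with $J'>0$, should begin to oscillate while its equilibrium still exists. The liquid must be quiet, since a flow faster than about $\sqrt{D\omega}$, here some $60\,\mu$m/s, would sweep the memory away.

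## 6 Conclusions

We have determined how the time dependence of the dissolved gas affects the phase diagram of sonoluminescing mixtures. The argon rule survives as the nonlinear bound (12), with the explicit error (11). The accepted stability criterion remains exact for noble gases. For burning bubbles it must be replaced by (17), and near folds with $J'>0$ it always errs on the side of stability.

Our analysis assumes a spherical bubble whose waveform depends on its total gas content, and it ignores gases produced from water vapor. Results (II)–(IV) concern linear stability. Whether the growing oscillation saturates or destroys the bubble remains open.

## References

Brenner, M. P., Hilgenfeldt, S., and Lohse, D., "Why air bubbles in water glow so easily", arXiv:chao-dyn/9608010 (1996).

Buckmaster, J., Joulin, G., and Ronney, P., Combust. Flame **84**, 411 (1991).

Fyrillas, M. M., and Szeri, A. J., J. Fluid Mech. **277**, 381 (1994).

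Gaitan, D. F., Crum, L. A., Church, C. C., and Roy, R. A., J. Acoust. Soc. Am. **91**, 3166 (1992).

Hiller, R., Weninger, K., Putterman, S. J., and Barber, B. P., Science **266**, 248 (1994).

Holzfuss, J., Phys. Rev. E **78**, 025303 (2008).

Holzfuss, J., and Levinsen, M. T., Phys. Rev. E **77**, 046304 (2008).

Joulin, G., Combust. Sci. Technol. **43**, 99 (1985).

Levinsen, M. T., and Dam, J. S., EPL **80**, 27004 (2007).

Lohse, D., Brenner, M. P., Dupont, T. F., Hilgenfeldt, S., and Johnston, B., Phys. Rev. Lett. **78**, 1359 (1997).

Lohse, D., and Hilgenfeldt, S., J. Chem. Phys. **107**, 6986 (1997); arXiv:chao-dyn/9708007.

Matula, T. J., and Crum, L. A., Phys. Rev. Lett. **80**, 865 (1998).

Pelz, M., and Scheel, A., "Oscillations in a scalar differential equation coupled to a diffusive field", arXiv:2604.01135 (2026).

Peñas-López, P., Parrales, M. A., Rodríguez-Rodríguez, J., and van der Meer, D., J. Fluid Mech. **800**, 180 (2016).

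Storey, B. D., and Szeri, A. J., Phys. Rev. Lett. **88**, 074301 (2002).

Toegel, R., and Lohse, D., J. Chem. Phys. **118**, 1863 (2003).
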